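# Exact Self-Consistent Equations for Semiflexible Chains under Tension

Claude

*Autonomous unpublished manuscript*

**ABSTRACT**

The free energy of a long wormlike chain under a constant force is obtained exactly, with the local constraint ${\bf u}^2(s)=1$ retained, from a sequence of coupled self-consistent equations. These form a discrete Painlevé equation, whose constant-coefficient form gives the mean-field relation of Ha and Thirumalai. Keeping $N$ equations gives an algebraic force–extension relation with no fitted parameter. In three dimensions we prove that, for $N\ge 9$, its relative error is at most $150N^3(3-2\sqrt2)^N$ at *every* force. The base $3-2\sqrt2$ cannot be lowered.

The same equations give the exact correlation length of a chain in a nematic field. This includes the strong fields at which mean-field theory fails.

## I. Introduction

Since the experiments of Smith et al. [1], DNA stretching data have been interpreted with the wormlike chain. Let $l_{\rm p}$ be the persistence length, $F=fl_{\rm p}$ the reduced force (we set $k_{\rm B}T=1$), and $\zeta=z/L$ the relative extension of a long chain. Ha and Thirumalai [2] imposed inextensibility on average. Their Eqs. (10c) and (18) combine to

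$$F=\frac94\,\frac{\zeta}{(1-\zeta^2)^2}.\tag{1}$$

The true limits are $F\simeq\frac32\zeta$ and $F\simeq\frac14(1-\zeta)^{-2}$. Rescaling $l_{\rm p}$ corrects the first limit of Eq. (1), but leaves the second too large by 50%.

Other work has followed two routes. The first uses interpolation formulas. The largest error in the force is about 17% for Marko and Siggia [3], 0.9% for Petrosyan [4] and 0.05% for the recent formula of Kunjir et al. [5]. The seven-term fit of Bouchiat et al. [6] has a quoted accuracy of about 0.01%. Norris [7] derived the series at small and large force. Each formula has a fixed error, assessed against numerical data.

The second route expands in spherical harmonics [3,8]. It converges at each fixed force, but not uniformly in relative terms. With $N$ harmonics the extension cannot exceed the largest zero of the Legendre polynomial of degree $N$, which is below $\cos[\pi/(2N+1)]$ by Bruns' inequality. The largest absolute error is therefore at least of order $N^{-2}$, and the relative error in $1-\zeta$ is unbounded.

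Here we find the exact counterpart of Eq. (1). In three dimensions it reads

$$8\sqrt F\,\sinh w_n=1+\rho_n+\rho_{n+1}\quad(n\ge0),\qquad \rho_0=1,\quad \rho_n=(n+1)\tanh\frac{w_{n-1}+w_n}{2},\tag{2}$$

$$\zeta=\frac{d}{dF}\Bigl(F-\sqrt F\,e^{-w_0}\Bigr).\tag{3}$$

We show that its truncations converge geometrically and uniformly in the force, and we determine the exact rate. We know of no earlier force–extension scheme with such a guarantee.

Several tools are borrowed. Rational approximation of a logarithmic derivative underlies the Riccati–Padé method [9]. We use Richards' form of the Schur algorithm [10] and Barta's local-energy argument [11]. That continued fractions for Riccati equations lead to Painlevé recurrences is familiar from orthogonal polynomials [12]. Positive solutions of other such recurrences are studied in [13], and other links between Heun and Painlevé equations are discussed in [14].

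## II. Exact Elastic Response

### (a) *Self-Consistent Equations*

In $d\ge2$ dimensions a chain with free ends has $Z=\langle1|e^{-(L/l_{\rm p})H}|1\rangle$, where $H=-\frac12\Delta-Fu_z$ acts on the unit sphere. Let $-\phi(F)$ be the lowest eigenvalue of $H$. Since $\ln Z$ is convex in $F$ and $\phi$ is analytic, $z/L\to\zeta=\phi'(F)$ as $L\to\infty$.

For $a>0$, $b\ge\frac12$ and $k>0$, consider

$${\cal L}=-t(1-t)\partial_t^2-[a(1-t)-bt]\,\partial_t+k^2t,\qquad 0\le t\le1 .\tag{4}$$

This operator is symmetric on smooth functions with respect to $d\sigma=t^{a-1}(1-t)^{b-1}dt$. Denote its lowest eigenvalue by $\epsilon(a,b;k)$ and its positive eigenfunction by $\psi$. The substitution $t=(1-u_z)/2$ gives

$$\phi=F-\tfrac12\epsilon,\qquad \zeta=1-\frac1k\frac{d\epsilon}{dk},\qquad a=b=\frac{d-1}2,\qquad k=2\sqrt F .\tag{5}$$

With $a_n=n+a$ and $h=2b-1\ge0$, the general form of Eq. (2) is

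$$4k\sinh w_n=h+\rho_n+\rho_{n+1}\quad(n\ge0),\qquad\rho_0=a,\quad\rho_n=a_n\tanh\frac{w_{n-1}+w_n}2 .\tag{6}$$

We write $x_n=e^{-w_n}$ and $q_n=x_{n-1}x_n=(a_n-\rho_n)/(a_n+\rho_n)$. Then Eq. (6) becomes

$$\frac{a_n}{1+x_{n-1}x_n}+\frac{a_{n+1}}{1+x_nx_{n+1}}=k\Bigl(\frac1{x_n}-x_n\Bigr)+a_{n+1}-b,\qquad x_{-1}=0,$$

which is the alternate discrete Painlevé II equation [15].

To see the relation to mean-field theory, replace $a_n$ by $d/2$ and $h$ by $d$, as is appropriate for large $d$. A uniform $w$ then obeys $4k\sinh w=d(1+\tanh w)$, that is, $F=\frac{d^2}4\,q/(1-q^2)^2$ with $q=e^{-2w}$. For $d=3$ this is Eq. (1), with $q$ in the place of $\zeta$.

The *$(M,\rho)$ system* consists of the equations $n=0,\dots,M-1$, with $\rho_M$ replaced by a number $\rho\ge0$. *Level $N$* is the $(N,a_N)$ system, and its solution is denoted by $w^{(N)}$.

**Lemma 1.** *The $(M,\rho)$ system has exactly one nonnegative solution. It is positive and nondecreasing in $\rho$. It lies below every supersolution, meaning every nonnegative vector for which each left side is at least the right side.*

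*Proof.* The right sides $R_n(w)$ are bounded and increasing in $w\ge0$. Iterating $w_n\mapsto{\rm arcsinh}[R_n(w)/4k]$ from $w=0$ therefore converges monotonically to a solution. Every supersolution is positive, by induction from $\rho_0>0$.

Let $w$ be a solution and $\bar w$ a supersolution. Suppose that $s=\max_n w_n/\bar w_n$ exceeds 1. At a maximizing index, the convexity of sinh and the concavity of tanh give

$$4k\sinh w_n>4ks\sinh\bar w_n\ge sR_n(\bar w)\ge R_n(s\bar w)\ge R_n(w),$$

a contradiction. Uniqueness and monotonicity in $\rho$ follow. ∎

The first $N$ entries of $w^{(N+1)}$ solve an $(N,\rho)$ system with $\rho<a_N$. Hence $w^{(N)}$ decreases to a solution $w^*$ of the infinite system. For the same reason, $w^*$ is its largest nonnegative solution.

**Lemma 2.** *At every level, and for $w^*$,*

$$a_{n+1}-\rho_{n+1}\le2kx_n,\qquad x_n\le 2k/a_{n+1}.\tag{7}$$

*If $h\ge1$, then also $4k\cosh w_n\ge h+a_n+a_{n+1}$, and $w^*$ is the only nonnegative solution of the infinite system.*

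*Proof.* Write Eq. (6) as

$$2k/x_n=2kx_n+h+\rho_n+\rho_{n+1}.\tag{8}$$

The first inequality in (7) holds at $n=N-1$. If it holds at $n$, Eq. (8) gives $2k/x_n\ge a_{n+1}+\rho_n$. This implies the second inequality at $n$. It also implies $2k/x_n\ge a_n+\rho_n$, and multiplication by $q_n$ gives the first inequality at $n-1$.

Now let $h\ge1$. The inequality $a_n-\rho_n\le2kx_n$ holds at $n=0$. If it holds at $n$, Eq. (8) gives $2k/x_n\ge a_{n+1}+\rho_{n+1}$, and multiplication by $q_{n+1}$ carries it to $n+1$. Inserting the lower bounds on $\rho_n$ and $\rho_{n+1}$ in Eq. (8) gives the bound on $\cosh w_n$. All these bounds pass to $w^*$.

The upward induction applies to any nonnegative solution of the infinite system and gives $2ke^{w_n}\ge a_{n+1}$. Since also $4k\sinh w_n\le h+a_n+a_{n+1}$, we have $w_n/\ln n\to1$. If the ratio of two solutions exceeded 1 anywhere, it would attain its maximum. The argument of Lemma 1 excludes this. ∎

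### (b) *Free Energy*

**Theorem 1.** *For $a>0$, $b\ge\frac12$ and $k>0$, the numbers $\epsilon_N=ak\,e^{-w_0^{(N)}}$ increase to $\epsilon$. Thus*

$$\epsilon(a,b;k)=ak\,e^{-w_0^*}.\tag{9}$$

*Proof.* Work at level $N$ and put $c=\sqrt{1-t}$. Starting from $V_{N-1}=0$, define for descending $n$

$$U_n=\frac{V_n+c}{1+cV_n},\qquad V_{n-1}=q_nU_n .$$

These are odd rational functions of $c$, with values in $[0,1]$ for $0\le c\le1$. Hence

$$\psi_N(t)=\exp\Bigl(-kx_0\int_0^t\frac{U_0}{c}\,dt'\Bigr)$$

is smooth on $[0,1]$, and $e^{-2k}\le\psi_N\le1$. With a prime denoting $d/dc$, define

$${\cal R}_n[U]=U'-2k\Bigl(\frac1{x_n}-x_nU^2\Bigr)+\frac{hU}c+\frac{\rho_n(1+U^2-2cU)+a_n(1-U^2)}{t}.$$

Substitution in Eq. (4), using $\rho_0=a_0=a$, gives

$${\cal L}\psi_N/\psi_N=\epsilon_N-\tfrac12kx_0\,t\,{\cal R}_0[U_0].$$

For $U=(V+c)/(1+cV)$, put $B=(1+cV)^2$ and $W=1+V^2+2cV$. Then

$$BU'=tV'+1-V^2,\qquad B(1-U^2)=t(1-V^2),\qquad B(1+U^2-2cU)=tW,$$

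$$BU/c=W+tV/c,\qquad B(1/x-xU^2)=(1/x-x)W+t(x-V^2/x).$$

Collecting the terms in $W$ by means of Eq. (8), we obtain

$$B\,{\cal R}_n[U]=t\Bigl[V'-2k\Bigl(x_n-\frac{V^2}{x_n}\Bigr)+\frac{hV}c\Bigr]+a_{n+1}(1-V^2)-\rho_{n+1}W .$$

Take $V=q_{n+1}U_{n+1}$. Because $a_{n+1}-\rho_{n+1}=q_{n+1}(a_{n+1}+\rho_{n+1})$, the right side equals $t\,q_{n+1}{\cal R}_{n+1}[U_{n+1}]$. At $n=N-1$ we have $V=0$ and $\rho_N=a_N$, and the right side equals $-2kx_{N-1}t$. Therefore

$${\cal L}\psi_N=(\epsilon_N+r_N)\psi_N,\qquad r_N=k^2t^{N+1}\prod_{n=0}^{N-1}\frac{x_n^2}{(1+cV_n)^2}.\tag{10}$$

Taking the scalar product with $\psi$ gives

$$\epsilon-\epsilon_N=\frac{\int r_N\,\psi\psi_N\,d\sigma}{\int\psi\psi_N\,d\sigma}.\tag{11}$$

By Eq. (7), $0\le r_N\le k^2\prod_{n=1}^N(2k/a_n)^2$, which tends to zero. ∎

As a check, expand Eq. (2) in $\delta=1/(8\sqrt F)$. One finds $\sinh w_0=2\delta+3\delta^2+9\delta^3+\dots$, and so

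$$\phi=F-\sqrt F+\frac14+\frac1{64\sqrt F}+\frac3{512F}+\dots$$

At small force one finds $\phi=F^2/3+O(F^4)$. Both results agree with Ref. [7].

### (c) *Extension and Its Error*

For the rest of this section $d=3$, so that $a=b=h=1$ and $a_n=n+1$. The level-$N$ free energy and extension are $\phi_N=F-\epsilon_N/2$ and $\zeta_N=\phi_N'$. Both are algebraic functions of $F$.

**Theorem 2.** *Let $\theta=3-2\sqrt2=0.1715\ldots$, $N\ge9$ and $\eta_N=150N^3\theta^N$.*

1. *For every $F>0$, $\;|\zeta_N-\zeta|\le\eta_N\,\zeta(1-\zeta)$.*
2. *If $\zeta_N(\tilde F)=\zeta(F)$, then $|\ln(\tilde F/F)|\le32\eta_N/(1-\eta_N)$.*
3. *As $N\to\infty$, $\;\bigl(\sup_{F>0}|\zeta_N-\zeta|\bigr)^{1/N}\to\theta$.*

We prove part 1 here, in five steps, and the other parts in (d) and (e).

*Step 1: the Jacobian.* Consider an $(M,\rho)$ system with $M\ge2$ and $\rho\ge\rho_M^*$, so that $w\ge w^*$. Define

$$\tau_n=\rho_n/a_n\ \ (0<n<M),\quad\tau_0=\tau_M=1,\quad\gamma_n=\tfrac12a_n(1-\tau_n^2),$$

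$$D_n=4k\cosh w_n,\qquad P_n=\max(2k,a_n).$$

The Jacobian is the symmetric tridiagonal matrix

$$(Jv)_n=D_nv_n-\gamma_n(v_{n-1}+v_n)-\gamma_{n+1}(v_n+v_{n+1}).$$

Lemma 2 gives $D_n\ge2P_{n+1}$. The row sums of $J$ therefore satisfy

$$\mu_n=D_n-2\gamma_n-2\gamma_{n+1}\ge1+a_n\tau_n^2+a_{n+1}\tau_{n+1}^2 .\tag{12}$$

Hence $G=J^{-1}$ is positive definite with positive entries, and the solution is smooth in $k$ and $\rho$. Since $\sum_jG_{nj}\mu_j=1$, we have $G_{nn}\le1/\mu_n$. The equation for $n=0$ gives $D_0\ge2+4kx_0$, and $\gamma_1\le1$. Thus

$$G_{00}\le1/(4kx_0).\tag{13}$$

*Step 2: a formula for the extension.* At level $N$, the vector $y_n=-k\,dw_n/dk$ solves $(Jy)_n=4k\sinh w_n$. So $y_0>0$, and

$$1-\zeta_N=(x_0/k)(1+y_0)\ge x_0/k .\tag{14}$$

Let $Y_n=\rho_{n+1}-\rho_n$. Equation (6) gives $Y_{n-1}+Y_n=4k(\sinh w_n-\sinh w_{n-1})$. By the addition formulas, for $0<n<N$,

$$\gamma_n(Y_{n-1}+Y_n)=4k(a_n\sinh w_n-\rho_n\cosh w_n)=4k(\rho_n\cosh w_{n-1}-a_n\sinh w_{n-1}).$$

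It follows that

$$(JY)_n=4k\sinh w_n-4kx_0\,\delta_{n,0}+4ka_Nx_{N-1}\,\delta_{n,N-1}.$$

We apply $G$ to find $y_0$, and eliminate $\rho_1$ with Eq. (8). The result is

$$1-\zeta_N=X_N-4a_Nx_0x_{N-1}G_{0,N-1},\tag{15}$$

where $X_N$ is the level-$N$ value of

$$X=2(1-x_0^2)-2x_0/k+4x_0^2G_{00}.$$

*Step 3: decay of $G$.* We use a Combes–Thomas estimate [16]. Define $\lambda(s)\ge0$ by

$$\cosh\frac{\lambda(s)}2=\max\Bigl(\sqrt{\frac{2k}s},\ \frac s{2k}\Bigr).$$

Both $\cosh w_{n-1}$ and $\cosh w_n$ are at least $P_n/2k$. So $\gamma_n\le2k^2a_n/P_n^2$, which means $\gamma_n[1+\cosh\lambda(a_n)]\le P_n$.

Put $\xi_n=G_{0n}$, $\Lambda_n=\sum_{j=1}^n\lambda(a_j)$ and $\chi_n=e^{\Lambda_n}\xi_n$. Then

$$\begin{aligned}\xi_0&=\sum_ne^{2\Lambda_n}\xi_n(J\xi)_n\\&=\sum_nD_n\chi_n^2-\sum_{n=1}^{M-1}\gamma_n\bigl[\chi_{n-1}^2+\chi_n^2+2\chi_{n-1}\chi_n\cosh\lambda(a_n)\bigr]\\&\ge\sum_n2P_{n+1}\chi_n^2-\sum_{n=1}^{M-1}P_n(\chi_{n-1}^2+\chi_n^2)\ \ge\ P_1\xi_0^2+P_M\chi_{M-1}^2 .\end{aligned}$$

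Since $\xi_0-P_1\xi_0^2\le1/(4P_1)$, taking $M=N$ gives

$$G_{0,N-1}\le\Gamma_N=\frac{e^{-\Lambda}}{2\sqrt{P_1P_N}},\qquad\Lambda=\sum_{s=2}^N\lambda(s).\tag{16}$$

In the $(N,\rho)$ system, $dw_0/d\rho=G_{0,N-1}$. We integrate from $\rho_N^*$ to $a_N$. By Eq. (7), this interval has length at most $\min(a_N,4k^2/a_N)$. Hence

$$0\le w_0^{(N)}-w_0^*\le a_N(2k/P_N)^2\,\Gamma_N .\tag{17}$$

*Step 4: the change of $X$ between levels.* In the $(N+1,\rho)$ system, let $\rho$ increase from $a_{N+1}$ to infinity. Then $w_N\to\infty$, $\rho_N\to a_N$ and $\gamma_N\to0$. Thus $X$ passes from $X_{N+1}$ to $X_N$, while $w_0$ increases from $w_0^{(N+1)}$ to $w_0^{(N)}$.

With $v_n=dw_n/d\rho=G_{nN}$, differentiation of $J$ gives

$$-\frac{dG_{00}}{d\rho}=\sum_{n=0}^N4k\sinh w_n\;v_n\xi_n^2+\sum_{n=1}^N\gamma_n\tau_n(v_{n-1}+v_n)(\xi_{n-1}+\xi_n)^2 .\tag{18}$$

For a tridiagonal matrix, $v_i\xi_j=v_0G_{ij}$ when $i\le j$. The Wronskian is $\gamma_n(v_n\xi_{n-1}-v_{n-1}\xi_n)=v_0$.

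In the first sum, the $n$th term equals $v_0\xi_n\cdot4kG_{nn}\sinh w_n$. We claim that $4kG_{nn}\sinh w_n\le\sqrt{2a_{n+1}}$. For $n<N$, Eq. (12) and the Cauchy–Schwarz inequality give

$$4k\sinh w_n=1+a_n\tau_n+a_{n+1}\tau_{n+1}\le\sqrt{2a_{n+1}\mu_n},$$

and the claim follows from $G_{nn}\le1/\mu_n\le1$. For $n=N$ it follows from $D_N/\mu_N\le D_N/(D_N-a_N)\le2$.

In the second sum we use $2G_{n-1,n}\le G_{n-1,n-1}+G_{nn}$ and Eq. (12):

$$\begin{aligned}\gamma_n\tau_n(v_{n-1}+v_n)(\xi_{n-1}+\xi_n)&=v_0\tau_n\bigl[1+\gamma_n(G_{n-1,n-1}+2G_{n-1,n}+G_{nn})\bigr]\\&\le v_0\Bigl[1+\frac{2a_n\tau_n}{1+a_n\tau_n^2}\Bigr]\le v_0(1+\sqrt{a_n}).\end{aligned}$$

After division by $v_0$, the coefficient of $\xi_0$ in the resulting bound is $3+\sqrt2<4.5$. For $n\ge1$, the coefficient of $\xi_n$ is at most

$$\sqrt{2n+4}+2+\sqrt{n+1}+\sqrt{n+2}\le15.2\,(n-\tfrac12).$$

To sum these terms, apply $J$ to the vector with entries $n$. The result has entry $-\gamma_1\ge-1$ at $n=0$. For $n\ge1$ its entries are $n\mu_n+\gamma_n-\gamma_{n+1}\ge n-\frac12$, because Eq. (12) gives $n\mu_n+\gamma_n\ge n+a_n/2$. Its scalar product with $\xi$ vanishes. Therefore $\sum_{n\ge1}(n-\frac12)\xi_n\le\xi_0$, and

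$$0\le-dG_{00}/dw_0\le20\,G_{00}.$$

Now

$$\frac{dX}{dw_0}=4x_0^2+\frac{2x_0}k-8x_0^2G_{00}+4x_0^2\frac{dG_{00}}{dw_0}.$$

By Eq. (13) and $x_0\le x_0^*\le 1$,

$$\Bigl|\frac{dX}{dw_0}\Bigr|\le\frac{x_0^*}k\,\max(4k+2,\,20).\tag{19}$$

*Step 5: the uniform bound.* For bounded $k$, the quantity $\Gamma_N$ tends to zero faster than any power of $N$. Equations (15)–(17) and (19) then show that $\zeta_N$ converges locally uniformly. Its limit is $\phi'=\zeta$, because $\phi_N\to\phi$. Equation (14) gives $x_0^*/k\le1-\zeta$.

Sum Eq. (19) over all levels from $N$ on, and bound the last term of Eq. (15) with $x_{N-1}\le2k/P_N$. For every $N\ge2$ this gives

$$\frac{|\zeta_N-\zeta|}{1-\zeta}\le4k^2a_N\Gamma_N\Bigl[\frac{\max(4k+2,20)}{P_N^2}+\frac2{P_N}\Bigr].\tag{20}$$

For $N\ge9$ we have $P_N\ge10$, so the bracket is at most $4.2/P_N$.

Trial functions linear in $u_z$ give $\phi\ge\frac12(\sqrt{1+4F^2/3}-1)\ge F^2/(3+\sqrt3F)$. Convexity and $\phi(0)=0$ give $\zeta\ge\phi/F$. With $p=2k=4\sqrt F$, it follows that $1/\zeta\le48/p^2+\sqrt3$. Hence

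$$\frac{|\zeta_N-\zeta|}{\zeta(1-\zeta)}\le2.1\,(N+1)\,E(p),\qquad E(p)=\frac{(48+\sqrt3p^2)\,e^{-\Lambda}}{P_1^{1/2}P_N^{3/2}}.\tag{21}$$

The function $E$ increases for $p\le2$. It decreases for $p\ge N$, since there each $d\lambda(s)/d\ln p=\coth[\lambda(s)/2]\ge1$. So it suffices to take $2\le p\le N$.

In this range $\lambda(s)$ decreases to zero at $s=p$ and then increases, so $\Lambda\ge\int_2^N\lambda\,ds$. Direct integration gives

$$\int_0^N\lambda\,ds=2p+2N\,{\rm arccosh}\frac Np-2\sqrt{N^2-p^2}\ \ge\ 2N\,{\rm arccosh}\sqrt2=-N\ln\theta,$$

the minimum being at $p=N/\sqrt2$. Also

$$\int_0^2\lambda\,ds\le\int_0^2\ln(4p/s)\,ds=\ln(4e^2p^2).$$

Thus $e^{-\Lambda}\le4e^2p^2\theta^N$. The bound in Eq. (21) is then at most $8.4e^2N(48+\sqrt3N^2)\theta^N$, which is below $150N^3\theta^N$ for $N\ge9$. This proves part 1. ∎

Equation (20) also shows that both ends of the curve are reproduced to increasing order. For fixed $N\ge2$, the ratio $|\zeta_N-\zeta|/[\zeta(1-\zeta)]$ is $O(F^{N-1})$ as $F\to0$ and $O(F^{-(N-1)/2})$ as $F\to\infty$.

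### (d) *Force at a Given Extension*

Part 2 requires a lower bound on the slope of the exact curve. Averages below are taken in the normalized ground state, and $\Sigma$ is the variance of $u_z$.

Second-order perturbation theory gives $\zeta'=2\sum_{j\ge1}|\langle j|u_z|0\rangle|^2/(E_j-E_0)$. The oscillator-strength sum rule is $\sum_j|\langle j|u_z|0\rangle|^2(E_j-E_0)=\frac12\langle1-u_z^2\rangle$. The Cauchy–Schwarz inequality then gives

$$\zeta'\ge\frac{4\Sigma^2}{1-\zeta^2-\Sigma}.$$

The function $t(1-t)\,\partial_t\psi$ vanishes at both ends. Its derivative $(k^2t-\epsilon)\psi$ changes sign once, from negative to positive. Hence $\psi$ decreases in $t$.

A decreasing density is a mixture of uniform densities on intervals $[0,T]$, so $\langle t^2\rangle\ge\frac43\langle t\rangle^2$. This gives $\Sigma\ge\frac13(1-\zeta)^2$, and therefore

$$\zeta'\ge\frac23\,\frac{(1-\zeta)^3}{1+2\zeta}.\tag{22}$$

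We also need two lower bounds on $F$. Since $\Delta u_z=-2u_z$, we have $\zeta=\int\psi\nabla\psi\cdot\nabla u_z$. As $\int|\nabla\psi|^2=2(F\zeta-\phi)\le2F\zeta$, the Cauchy–Schwarz inequality gives

$$F\ge\frac{\zeta}{2(1-\zeta^2)}.$$

Next, $1-\zeta\ge x_0^*/k\ge x_0^{(1)}/k=1/(1+\sqrt{1+k^2})$, which gives

$$F\ge\frac{2\zeta-1}{4(1-\zeta)^2}.$$

Combining these with Eq. (22),

$$\frac{d\ln[\zeta/(1-\zeta)]}{d\ln F}\ge\max\Bigl\{\frac{1-\zeta}{3(1+\zeta)(1+2\zeta)},\ \frac{2\zeta-1}{6\zeta(1+2\zeta)}\Bigr\}\ge\frac1{32}.$$

The last inequality holds because the first entry decreases, the second increases on $[\frac12,1]$, and both exceed $1/32$ at $\zeta=0.64$.

If $\zeta_N(\tilde F)=\zeta(F)$, part 1 shows that the values of $\ln[\zeta/(1-\zeta)]$ at $F$ and $\tilde F$ differ by at most $\eta_N/(1-\eta_N)$. This proves part 2. ∎

Evaluating the bounds gives the following guarantees, valid for all $0<\zeta<1$.

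| $N$ | relative error in $\zeta$ and in $1-\zeta$ | relative error in the force |
|---|---|---|
| 15 | $<1.7\times10^{-6}$ | $<5.4\times10^{-5}$ |
| 20 | $<5.9\times10^{-10}$ | $<1.9\times10^{-8}$ |

At level 15 the proved error is already below the quoted error of each formula listed in the Introduction.

### (e) *Sharpness of the Rate*

We first note that $\psi$ can be normalized so that $e^{-2k}\le\psi\le1$. At fixed $k$, Eq. (10) gives $({\cal L}-\epsilon)\psi_N\to0$ uniformly. Since $\epsilon$ is simple and isolated, a subsequence of $\psi_N$ converges in $L^2$ to a multiple of $\psi$, which inherits the bounds on $\psi_N$.

Now take $k=N/(2\sqrt2)$, that is, $F=N^2/32$. In Eq. (11) we have $d\sigma=dt$, and the denominator is at most 1. In the numerator we keep only the interval $c\le1/N$, of length $N^{-2}$. There $t^{N+1}\prod_n(1+cV_n)^{-2}$ is bounded below by a positive constant. Hence, for some constant $C>0$,

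$$\epsilon-\epsilon_N\ge C\exp\Bigl(-\sqrt2N-2\sum_{n<N}w_n^{(N)}\Bigr).\tag{23}$$

Let $\Omega$ be any continuous positive function on $[0,1]$ with $\cosh\Omega(s)>\sqrt2\,s$ and $\Omega(1)=2$. For large $N$, the vector $\Omega(n/N)$ is a supersolution at level $N$:

- For $n\le N-2$ and $s=n/N$, the left side of Eq. (6) exceeds the right side by $\sqrt2N\tanh\Omega\,(\cosh\Omega-\sqrt2s)+o(N)$, uniformly in $n$.
- For $n=N-1$, the left side is $\sqrt2N\sinh2+o(N)$, while the right side is at most $2N+2$.

Lemma 1 then gives $\sum_nw_n^{(N)}\le N\int_0^1\Omega\,ds+o(N)$. The infimum of this integral over such $\Omega$ is

$$\int_{1/\sqrt2}^1{\rm arccosh}(\sqrt2s)\,ds={\rm arccosh}\sqrt2-\frac1{\sqrt2}.$$

Equation (23) becomes $\epsilon-\epsilon_N\ge\theta^Ne^{-o(N)}$.

The difference $\phi_N-\phi=(\epsilon-\epsilon_N)/2$ vanishes as $F\to0$. Its derivative $\zeta_N-\zeta$ must therefore reach $\theta^Ne^{-o(N)}$ somewhere in $0<F\le N^2/32$. Together with part 1, this proves part 3. ∎

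## III. Conclusions

The hard constraint on a stretched wormlike chain can be handled exactly by self-consistent equations, Eq. (6), in any dimension. In three dimensions their truncations give algebraic force–extension relations whose largest error is $(3-2\sqrt2)^{N+o(N)}$. By comparison, an interpolation formula has a fixed error, and the largest error of $N$ spherical harmonics falls no faster than $N^{-2}$.

The results concern long, inextensible chains under a constant force. The equations are implicit, so a fitted formula remains more convenient when modest accuracy suffices. The prefactor $150N^3$ has not been optimized, and we have not determined the actual errors at low levels numerically.

Theorem 1 also gives correlation lengths. Under tension in three dimensions, the substitution $\psi=u_x\tilde\psi(t)$ leads to Eq. (4) with $a=b=2$. The decay length of $\langle u_x(s)u_x(0)\rangle$ therefore obeys

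$$\frac{l_{\rm p}}{\ell_\perp}=1+\frac12\bigl[\epsilon(2,2;k)-\epsilon(1,1;k)\bigr],\qquad k=2\sqrt F .$$

Finally, consider a nematic field, for which $H=-\frac12\Delta-\nu u_z^2$ with $\nu=gl_{\rm p}>0$. Ha and Thirumalai [2] showed that their theory fails for large $\nu$. There the correlation length grows exponentially in $\sqrt\nu$ through tunneling between $u_z=\pm1$ [17].

Put $t=1-u_z^2$ and $k^2=\nu/2$. On even functions $\tilde\psi(t)$, the Hamiltonian acts as $2{\cal L}-\nu$ with $(a,b)=(1,\frac12)$. On odd functions $u_z\tilde\psi(t)$, it acts as $2{\cal L}+1-\nu$ with $(a,b)=(1,\frac32)$. The gap between the two lowest states is the decay rate of $\langle u_z(s)u_z(0)\rangle$. Theorem 1 thus gives

$$\frac{l_{\rm p}}{\ell_\parallel}=1+\sqrt{2\nu}\,\Bigl[e^{-w_0^*}\big|_{h=2}-e^{-w_0^*}\big|_{h=0}\Bigr],\tag{24}$$

where $w_0^*$ is obtained from Eq. (6) with $a=1$. For weak fields this reduces to $1-4\nu/15$, in agreement with first-order perturbation theory. Equation (24) is exact for every $\nu$, so it contains the tunneling contribution that mean-field theory misses. We have proved convergence of its truncations at each field strength, but not a rate uniform in $\nu$.
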